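# Exact Booston Representation of the One-Dimensional Bose Gas at Any Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The booston method models a thermal 1D Bose gas by fluctuating ground states, each propagated with Generalized Hydrodynamics (GHD). It has so far been a Gaussian, low-temperature approximation supported by numerical tests. We prove an exact version. At every repulsive coupling, temperature and chemical potential, the Yang-Yang rapidity distribution is a unique mixture of ground-state distributions, with an explicit positive weight. Zero-temperature profiles built from this weight follow finite-temperature GHD for excitations of any amplitude, with an error bound independent of time. Two explicit Gaussian fields added to the profiles give the Euler-scale equal-time correlations. At low temperature the exact weight becomes logistic, so Gaussian sampling has the correct variance but the wrong shape.

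---

A one-dimensional gas of bosons with contact repulsion is described by the Lieb-Liniger model [1]. Its thermal states follow from the thermodynamic Bethe ansatz (TBA) [2], and its large-scale dynamics from GHD [3], in terms of a distribution $\rho_{\rm p}(\theta)$ of rapidities. Effective field theories instead use two collective fields, the density and the phase [4]. These fields specify a single Fermi sea at each point, as in zero-temperature hydrodynamics [5]. Quantum GHD quantizes small deformations of such seas [6].

Møller, Erne, Mauser, Schmiedmayer and Mazets [7] proposed to connect the two descriptions at finite temperature. They drew Gaussian fluctuations of the density and of the Galilean boost, which they called boostons, and evolved each realization with zero-temperature GHD. The averages agreed well with TBA and with thermal GHD in their simulations. Their construction is restricted to $k_BT\lesssim mv_s^2\min(\gamma^{-1/4},1)$, where $v_s$ is the sound velocity and $\gamma$ the Lieb-Liniger parameter. It was later applied to dispersive shock waves [8].

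Other methods reach higher temperatures by using more variables. Euler-scale correlations follow from fluctuations of all conserved densities [9,10], and they can be sampled with a gas of wave packets [11]. GHD has also been applied to individual particle configurations [12]. None of these methods shows whether a hot gas can be represented by a single fluctuating Fermi sea. In this Letter we prove that it can. All our results concern the TBA and Euler-scale GHD equations, which we take as given.

We set $\hbar=2m=k_B=1$ and fix the coupling $c>0$. Let $\hat\Delta$ denote convolution in rapidity with $\Delta(\theta)=c/[\pi(c^2+\theta^2)]$. The ground state with Fermi rapidity $K$ has the distribution $\Phi_K$, where

$$
\Phi_K=f_K\,\mathbb 1_{|\theta|<K},\qquad f_K=\frac1{2\pi}+\hat\Delta\Phi_K .\tag{1}
$$

The function $f_K$ is defined for all real $\theta$. Its edge value $F_K=f_K(K)$ gives the Luttinger parameter $\mathscr K=(2\pi F_K)^2$ [13]. The value $K=0$ is the vacuum.

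A state with pseudoenergy $\varepsilon$ has occupation $n=1/(1+e^{\varepsilon})$ and

$$
\rho_{\rm p}=n\varpi,\qquad \varpi=\frac1{2\pi}+\hat\Delta\rho_{\rm p},\qquad \rho_{\rm h}=\varpi-\rho_{\rm p}.\tag{2}
$$

At temperature $T=1/\beta$ and chemical potential $\mu$, the pseudoenergy is the Yang-Yang solution of

$$
\varepsilon=\beta(\theta^2-\mu)-\hat\Delta\ln(1+e^{-\varepsilon}).\tag{3}
$$

We first consider a uniform gas. Call a smooth even $\varepsilon$ *admissible* if $\varepsilon'(\theta)/\theta$ is nonincreasing for $\theta>0$ and lies between two positive constants.

**Theorem 1.** *Every thermal state, for any $c>0$, $T>0$ and $\mu\in\mathbb R$, is admissible. Every admissible state satisfies*

$$
\rho_{\rm p}(\theta)=\int_0^\infty dK\,w(K)\,\Phi_K(\theta),\tag{4}
$$

*where*

$$
w(K)=-\frac{\rho_{\rm p}'(K)}{F_K}-\frac1{F_K^2}\int_K^\infty d\theta\,f_K'(\theta)\,\rho_{\rm p}'(\theta)\;>\;0\qquad(K>0).\tag{5}
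$$

*The total weight is $1-w_0$, where $w_0=2\pi\rho_{\rm h}(0)>0$ is the weight of the vacuum. No other probability distribution of $K\ge0$ reproduces $\rho_{\rm p}$.*

The proof is given in Appendices A and B. Equation (4) implies that all conserved densities of the thermal state are averages of their ground-state values with one common weight. It is an identity between rapidity distributions, not between density matrices.

The substance of the theorem is the positivity of $w$. For $c\to\infty$ this is immediate, since $w=-n'$. At finite coupling the two terms in Eq. (5) compete, and a decreasing occupation is not enough. For example, a fractional Fermi sea [14], with constant occupation below one on an interval, is not such a mixture at any finite $c$ (Appendix A).

Theorem 1 also identifies what the Gaussian approximation misses. Take $T\to0$ at fixed $c$ and $\mu>0$, and let $K_0$ be the ground-state Fermi rapidity. The variable $x=\sqrt{\mathscr K}\,v_s(K-K_0)/T$ then has the limiting density

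$$
\frac1{4\cosh^2(x/2)}\tag{6}
$$

(Appendix E). Its variance is $\pi^2/3$, which is also the variance of a Fermi edge in Ref. [7]. However, Gaussian sampling produces the edge profile $\frac12\operatorname{erfc}(\sqrt{3/2}\,x/\pi)$ instead of $1/(1+e^x)$. This difference persists as $T\to0$.

We next turn to dynamics. GHD is nonlinear, so Eq. (4) alone does not imply that the two descriptions evolve in the same way.

Let the initial state $\rho_0(z,\theta)$ be locally thermal. We assume that $\beta(z)$, $\mu(z)$ and the boost $\zeta(z)$ are continuous, with values in a compact subset of $(0,\infty)\times\mathbb R^2$. This includes periodic density waves of any amplitude. With $n_0$ the initial occupation, define

$$
n_*(\theta)=\sup_z n_0(z,\theta),\qquad \kappa=\sup_\theta\,(\hat\Delta n_*)(\theta).\tag{7}
$$

Since $n_*\le1$ and $n_*$ has Gaussian decay, $\kappa<1$.

A *booston profile* is a state $\tilde\rho_0(z,\theta)=\Phi_{K(z)}(\theta-\tilde\zeta(z))$, with one Fermi sea at each point. Divide the line into cells $[j\ell,(j+1)\ell)$. We call the profile *matched* if, in every cell, its values $(K,\tilde\zeta)$ have the following distribution: choose $z$ uniformly in the cell, draw $K$ from the local weight of Theorem 1 (vacuum included), and take the boost $\zeta(z)$.

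Matched profiles exist because every probability law on $\mathbb R^2$ is the image of the uniform law on an interval. For a gas at rest, one can take the quantile function of the cell-averaged weight, or any random rearrangement of it.

We compare the two evolutions through their height fields $N$ and $\tilde N$. These satisfy $\partial_zN=2\pi\rho_{\rm p}$ and $\partial_tN=-2\pi v^{\rm eff}\rho_{\rm p}$, with $N=0$ at $t=z=0$.

**Theorem 2.** *For every matched profile and all $t,z,\theta$,*

$$
|\tilde N(t,z,\theta)-N(t,z,\theta)|\le\frac{2\ell}{(1-\kappa)^2}\,n_*(\theta).\tag{8}
$$

Thus every conserved charge in any interval, and every time-integrated current, agrees with thermal GHD up to $O(\ell)$ at all times. This holds for each realization separately, and it remains true after the Fermi contour has folded. The proof (Appendix C) combines Theorem 1 with the integrated form of GHD due to Hübner and Doyon [15].

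Finally, we include thermal correlations. In Appendix D we construct two Gaussian fields $\alpha(z,K)$ and $\xi(z,K)$, with $P$ modes, which modify the weight and the boost according to

$$
w\to w\,(1+\eta\alpha),\qquad \zeta\to\zeta+\eta\xi .\tag{9}
$$

Here $\eta^{-2}$ is the ratio of the macroscopic to the microscopic length. Let $\tilde N$ now evolve from a profile matched to this perturbed mixture. For a polynomially bounded $h(\theta)$, set

$$
Q_h(t,z)=\frac1{2\pi\eta}\int d\theta\,h(\theta)\,[\tilde N-N](t,z,\theta).
$$

Differences of $Q_h$ between two points are rescaled fluctuations of the charge between them.

**Theorem 3.** *Let $\eta\to0$ with $\ell/\eta\to0$, and then let $P\to\infty$. Any finite collection of the $Q_h(t,z)$ converges in law to a centered Gaussian vector with covariance*

$$
\langle Q_1Q_2\rangle=\int dy\,d\theta\;\rho_0\,(1-n_0)\;\Xi_1^{{\rm dr}_0}\,\Xi_2^{{\rm dr}_0}.\tag{10}
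$$

*Here $\Xi$ is the kernel (D4) of GHD linearized about the evolving thermal state, and ${\rm dr}_0=(1-\hat\Delta n_0)^{-1}$ is the dressing in the initial state at position $y$.*

Equation (10) is the initial TBA covariance transported by linearized GHD. This is the known prescription for Euler-scale correlations, including their long-range equal-time part [9,10]. What is new is its realization by single Fermi seas at any temperature.

The initial phase $\phi=\int dz\,\tilde\zeta$ is one of these observables, and its variance reduces to the Luttinger-liquid value as $T\to0$ (Appendix E). We do not claim that it gives the microscopic one-body density matrix at high temperature.

In summary, thermal states of the Lieb-Liniger gas are exact mixtures of ground states at the level of rapidity distributions. Their GHD evolution is the limit of zero-temperature GHD with a rapidly varying density. This removes both the temperature restriction and the Gaussian approximation from the booston method. It also shows that, within the local density approximation, the ground state in a suitably shaped potential has an exactly thermal spatially averaged rapidity distribution.

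## Appendix A: Derivation of the weights from the Lieb equation

On odd functions, $\hat\Delta$ acts through the half-line kernel

$$
S(x,y)=\Delta(x-y)-\Delta(x+y)=\frac{4c\,xy}{\pi\,[c^2+(x-y)^2]\,[c^2+(x+y)^2]},\qquad x,y>0.\tag{A1}
$$

This kernel is positive and symmetric, and $\int_0^\infty S(x,y)\,dy\le1$. We need three further properties.

1. $S(x,y)/y$ decreases in $y$ for $y\ge x$.
2. $\int_0^\infty S(x,y)\,y\,dy=x$.
3. The map $\mathcal S\psi(x)=x^{-1}\int_0^\infty S(x,y)\,y\,\psi(y)\,dy$ preserves bounded, nonnegative, nonincreasing functions.

Property 1 is visible in Eq. (A1). For the other two, angular integration shows that $\mathcal S$ is convolution of radial functions in $\mathbb R^3$ with the probability density $c/[\pi^2(c^2+|\mathbf r|^2)^2]$. This gives property 2. Property 3 follows by writing both factors as superpositions of indicators of centered balls, because the overlap of two balls decreases with their separation.

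Define

$$
r(K,y)=S(K,y)+\sum_{j\ge1}\int_{[0,K]^j}S(K,s_1)S(s_1,s_2)\cdots S(s_j,y)\,d^js .\tag{A2}
$$

This is a sum over paths from $K$ to $y$ whose intermediate points lie below $K$. On $[-K,K]$ the operator $\hat\Delta$ has sup norm $\frac2\pi\arctan(K/c)$. Hence the series converges, and both $r(K,y)$ and $f_K(y)$ are bounded by $C(1+K)$.

Differentiating Eq. (1) and integrating by parts gives $f_K'(\theta)=-F_KS(K,\theta)+\int_0^KS(\theta,s)f_K'(s)\,ds$. Therefore

$$
f_K'(\theta)=-F_K\,r(K,\theta),\qquad\theta>0.\tag{A3}
$$

Introduce the two triangular operators

$$
(H\psi)(x)=\int_x^\infty r(x,y)\,\psi(y)\,dy,\qquad (V\psi)(x)=\int_x^\infty r(y,x)\,\psi(y)\,dy .
$$

They satisfy

$$
1-S=(1-H^{\mathsf T})(1-H),\qquad V=H+VH=H+HV .\tag{A4}
$$

These are the triangular factorization of Gohberg and Krein [16], or the ladder decomposition of a random walk [17]. They can be checked directly from Eq. (A2).

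- For $x<y$, sorting the paths in $r(x,y)$ by their largest intermediate point gives $r(x,y)=S(x,y)+\int_0^xr(s,x)r(s,y)\,ds$. This is the first identity.
- The kernel $V(x,y)$ sums paths from $x$ to $y$ with intermediate points below $y$. Those that never exceed $x$ before the last step give $H$. Splitting the others at their largest intermediate point gives $VH$, and splitting them at their first point above $x$ gives $HV$.

**Lemma.** *If $\psi\ge0$ and $\psi(y)/y$ is nonincreasing for $y\ge x$, then $(H\psi)(x)\le\psi(x)$. The inequality is strict if $\psi(y)/y$ is strictly decreasing.*

*Proof.* Split the integral in property 2 at $y=x$ and iterate the part over $[0,x]$. This gives $\int_x^\infty r(x,y)\,y\,dy=x$. Hence

$$
\psi(x)-(H\psi)(x)=\int_x^\infty r(x,y)\,y\left[\frac{\psi(x)}x-\frac{\psi(y)}y\right]dy\ \ge 0.\qquad\square\tag{A5}
$$

In particular $\int_x^\infty r(x,y)\,dy\le1$, so $H$ preserves Gaussian decay. For continuous functions with such decay, Eq. (A4) gives $(1+V)(1-H)=1$, with all integrals absolutely convergent.

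*Inversion.* Let $\rho$ be any even $C^1$ function such that $\rho$ and $\rho'$ have Gaussian decay. Put

$$
D=-\rho',\qquad a=(1-H)D,\qquad w(K)=a(K)/F_K.\tag{A6}
$$

By Eq. (A3), this is the weight (5), and

$$
-\frac d{d\theta}\int_\theta^\infty w(K)f_K(\theta)\,dK=(1+V)a=D .
$$

Both this integral and $\rho$ vanish at infinity, so Eq. (4) holds for $\rho$, with a possibly signed weight.

*Uniqueness.* Suppose $\rho=\int\nu(dK)\,\Phi_K$ for a probability measure $\nu$. By Eq. (A3) and Tonelli's theorem, the measure $-d\rho$ equals $F_K\,\nu(dK)$ plus an absolutely continuous term. Since $\rho$ is $C^1$, the measure $F_K\,\nu(dK)$ has a density $\tilde a$ on $K>0$, and $D=(1+V)\tilde a$. Then $HD=V\tilde a$ by Eq. (A4), so $\tilde a=a$. Normalization fixes the remaining weight at $K=0$.

*Normalization.* Put $w_0=1-\int w$. Equations (1), (2) and (4) give

$$
\rho_{\rm h}(\theta)=\frac{w_0}{2\pi}+\int_0^{|\theta|}w(K)f_K(\theta)\,dK .\tag{A7}
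$$

Hence $w_0=2\pi\rho_{\rm h}(0)$, which is positive for an admissible state.

The same calculation shows that $\rho_{\rm h}(\theta)\ge\rho_{\rm h}(0)$ for any positive mixture of centered seas. Now consider a fractional sea $n=n_1\mathbb 1_{|\theta|<K}$ with $0<n_1<1$. Inside the sea, $\rho_{\rm h}=(1-n_1)\varpi$. The Neumann series for Eq. (2) preserves even, nonincreasing functions of $|\theta|$, and convolution with $\Delta$ makes the decrease strict. Thus $\rho_{\rm h}$ has a strict local maximum at zero, and the fractional sea is not a mixture.

## Appendix B: Positivity of the weights

*Thermal states are admissible.* For the Yang-Yang solution, $\ln(1+e^{-\varepsilon})$ is bounded and has Gaussian decay [2]. Hence $\varepsilon-\beta\theta^2$ is even and smooth, with bounded derivatives, and $\sup n<1$. The function $\psi=\varepsilon'/\theta$ is therefore bounded. Differentiating Eq. (3) gives $\psi=2\beta+\mathcal S(n\psi)$, so

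$$
\psi=2\beta\sum_{j\ge0}(\mathcal Sn)^j\,1\ \ge\ 2\beta .
$$

It follows that $n$ decreases for $\theta>0$. By property 3, every term of the series is then nonincreasing, and so is $\psi$.

*An equation for the weight.* Let $\varepsilon$ be admissible, and let $D$ and $a$ be given by Eq. (A6) with $\rho=\rho_{\rm p}$. Differentiating Eq. (2) gives

$$
D=(1-n)\,\sigma+nSD,\qquad\sigma=\varepsilon'\rho_{\rm p}.\tag{B1}
$$

Both $D$ and $\sigma$ have Gaussian decay. The Neumann series shows that $D>0$, so $\rho_{\rm p}$ is strictly decreasing. By admissibility, $\sigma/\theta$ is strictly decreasing as well. The Lemma then gives

$$
g:=(1-H)\sigma>0 .
$$

Put $q=e^{-\varepsilon}=n/(1-n)$, which is positive and decreasing. Dividing Eq. (B1) by $1-n$ gives $D+q(1-S)D=\sigma$. Apply $1-H$ and use Eq. (A4):

$$
(1+A)\,a=g,\qquad A=(1-H)\,q\,(1-H^{\mathsf T}).\tag{B2}
$$

All integrals here and below converge absolutely, because $a$ and $q$ have Gaussian decay and $r(x,y)\le C(1+x)$.

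*The sign structure of $A$.* The quadratic form of $A$ is nonnegative, since $q>0$. Expanding the product gives $A=q-J$, where $J$ is a symmetric kernel. For $x<y$,

$$
J(x,y)=q(y)\,r(x,y)-\int_y^\infty r(y,s)\,q(s)\,r(x,s)\,ds=\big[(1-H)\psi_x\big](y),\tag{B3}
$$

with $\psi_x(s)=q(s)\,r(x,s)$. From Eq. (A2),

$$
r(x,s)=S(x,s)+\int_0^xr(x,s')\,S(s',s)\,ds' .
$$

By property 1, $r(x,s)/s$ therefore decreases for $s\ge x$. The same is true of $\psi_x(s)/s$, because $q$ decreases. A second application of the Lemma gives $J\ge0$.

*Conclusion.* Write $a=a_+-a_-$, with $a_\pm\ge0$ and $a_+a_-=0$. Following the usual weak maximum principle, pair Eq. (B2) with $a_-$:

$$
0\le\langle a_-,g\rangle=-\langle a_-,Ja_+\rangle-\langle a_-,(1+A)a_-\rangle\le-\|a_-\|_2^2 .
$$

Since $a$ is continuous, $a\ge0$ everywhere. Equation (B2) now gives $(1+q)a=g+Ja\ge g$, that is,

$$
a\ge(1-n)\,g>0 .\tag{B4}
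$$

Together with Appendix A, this proves Theorem 1. $\square$

## Appendix C: Propagation of boostons with zero-temperature GHD

For an initial state, define

$$
N_0(y,\theta)=2\pi\int_0^y\rho_0(y',\theta)\,dy',\qquad X_0=y+\hat\Delta N_0 .
$$

Then $\partial_yX_0\ge1$ and $\partial_yN_0=n_0\,\partial_yX_0$. The relation $M(X_0(y,\theta),\theta)=N_0(y,\theta)$ thus defines a function $M$ that is 1-Lipschitz in its first argument.

We use the following result of Hübner and Doyon [15]. If $\kappa<1$ and $\theta n_*(\theta)$ is bounded, then for each $(t,z)$ the equation

$$
N(\theta)=M\big(z-2\theta t+(\hat\Delta N)(\theta),\,\theta\big)\tag{C1}
$$

has a unique bounded solution. It is the solution of GHD in height-field form, also for discontinuous data. Equivalently, $N(\theta)=N_0(y,\theta)$ and $n(t,z,\theta)=n_0(y,\theta)$, where the foot $y=y(t,z,\theta)$ of the characteristic satisfies

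$$
X_0(y,\theta)=z-2\theta t+(\hat\Delta N)(\theta).
$$

A matched profile has unbounded $K$, so this result does not apply to it directly. We define its evolution by replacing all seas with $K>\Lambda$ by the vacuum and letting $\Lambda\to\infty$. We show below that this limit exists.

Let $d=\tilde N_0-N_0$, and suppose that the profile has bounded boosts and

$$
|d(y,\theta)|\le\lambda\,n_*(\theta)\quad\text{for all }y,\theta.\tag{C2}
$$

For a matched profile, $d$ vanishes at all cell boundaries by Theorem 1. Inside a cell it is the difference of two numbers in $[0,\,2\pi\ell\sup_z\rho_0]$. Equation (2) gives $2\pi\rho_0\le n_*/(1-\kappa)$, so we may take $\lambda=\ell/(1-\kappa)$.

*The estimate.* Let $\tilde N$ be any bounded solution of Eq. (C1) for the profile, with foot $\tilde y$, and put $E=\tilde N-N$. We have

$$
N_0(\tilde y,\theta)-N_0(y,\theta)=\bar n(\theta)\,[X_0(\tilde y,\theta)-X_0(y,\theta)],
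$$

where $\bar n\in[0,n_*]$ is a weighted mean of $n_0(\cdot,\theta)$ between $y$ and $\tilde y$. Subtracting the two equations for the feet gives the exact identity

$$
E(\theta)=d(\tilde y,\theta)+\bar n(\theta)\big[(\hat\Delta E)(\theta)-(\hat\Delta d)(\tilde y,\theta)\big].\tag{C3}
$$

Thus $|E|\le n_*[(1+\kappa)\lambda+\|\hat\Delta E\|_\infty]$. Applying $\hat\Delta$ gives $\|\hat\Delta E\|_\infty\le\kappa(1+\kappa)\lambda/(1-\kappa)$, and hence

$$
|E(\theta)|\le\frac{1+\kappa}{1-\kappa}\,\lambda\,n_*(\theta).\tag{C4}
$$

Only the contraction constant of the thermal state enters this bound.

*Uniqueness.* Let $u$ be the absolute difference of two bounded solutions for the profile. It vanishes at infinity by Eq. (C4), and $u\le\hat\Delta u$ because $\tilde M$ is 1-Lipschitz. The continuous function $v=\hat\Delta u$ then vanishes at infinity and satisfies $v\le\hat\Delta v$. Since $\Delta>0$, it cannot have a positive maximum. Hence $u=0$.

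*Existence.* The result of Ref. [15] applies to each cutoff profile. Put $\chi=\min\{1,n_*/(1-\kappa)\}$, so that $\|\hat\Delta\chi\|_\infty<1$. Removing seas can only reduce $|\tilde N_0|$. The Lipschitz bound and Eq. (C2) therefore give

$$
|\tilde M^\Lambda(x,\theta)|\le\chi(\theta)\,|x|+\lambda n_*(\theta).
$$

Inserted in Eq. (C1), this bounds $\tilde N^\Lambda$ uniformly in $\Lambda$ and $\theta$ at fixed $(t,z)$. The functions $\hat\Delta\tilde N^\Lambda$ are then equicontinuous and have locally uniformly convergent subsequences.

By monotone convergence, $\tilde N_0^\Lambda$ and $\tilde X_0^\Lambda$ converge locally uniformly in $y$ for each $\theta$, so $\tilde M^\Lambda\to\tilde M$. By dominated convergence, every subsequential limit of $\tilde N^\Lambda$ solves Eq. (C1). Uniqueness shows that the full limit exists.

Equation (C4) with $\lambda=\ell/(1-\kappa)$ now proves Theorem 2. $\square$

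## Appendix D: Sampling of thermal fluctuations

The Gaussian fluctuations of a locally thermal state are governed by the quadratic form [9,10]

$$
\|\delta\rho\|_0^2=\int dz\,d\theta\;\frac{[(1-n_0\hat\Delta)\delta\rho]^2}{\rho_0(1-n_0)} .\tag{D1}
$$

It is equivalent to $\int\delta\rho^2/n_0$, because $\sup n_0<1$ and $\varpi$ is bounded above and below. We can therefore choose an orthonormal basis $u_j\in C_c^\infty(\mathbb R^2)$. Set $\delta\rho=\sum_{j\le P}G_ju_j$, with independent standard Gaussians $G_j$.

At each $z$, measure $\theta$ from $\zeta(z)$ and split $\delta\rho$ into even and odd parts. The fields in Eq. (9) are

$$
\alpha=\frac{(1-H)(-\partial_\theta\delta\rho_{\rm e})}{a},\qquad \xi=\frac{(1-H)\,\delta\rho_{\rm o}}{a},\tag{D2}
$$

where $a(K)=F_Kw(K)$ belongs to the local thermal state.

These fields have compact support and are smooth in $K\in[0,\infty)$, uniformly in $z$. For $K>0$ this follows from Eq. (B4). At $K=0$, the numerators and the denominator are each $K$ times a smooth function, by Eqs. (A1) and (A2). Moreover, $a(K)/K$ has a positive limit, by Eqs. (B4) and (A5) with $r\ge S$.

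Fix the $G_j$, and let the vacuum weight absorb the change in normalization. Since $w_0>0$, the perturbed weights form a probability law for small $\eta$. Realizations for which they do not are discarded, and their probability tends to zero with $\eta$.

The mean distribution of the perturbed mixture is

$$
\int dK\,w\,(1+\eta\alpha)\,\Phi_K(\theta-\eta\xi(K))=\rho_0+\eta\,\delta\rho+O(\eta^2).\tag{D3}
$$

To verify this, note that the $\alpha$ term equals $\delta\rho_{\rm e}$ by the inversion formula (A6). The lower limit of the $K$ integral is $|\theta-\eta\xi(|\theta|)|+O(\eta^2)$. Using Eq. (A3), the first-order $\xi$ term is therefore odd and equals $(1+V)(a\xi)=\delta\rho_{\rm o}$ for $\theta>0$. The region $|\theta|=O(\eta)$ produces only an $O(\eta^2)$ error, because $w=O(K)$. The remainder is uniform and has compact support.

A profile matched to this mixture thus satisfies

$$
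d=\eta\,\delta N_0+O\big((\eta^2+\ell)\,n_*\big),\qquad\delta N_0=2\pi\int_0^y\delta\rho\,dy'.
$$

Appendix C applies with $\lambda=O(\eta)$. It gives $E=O(\eta n_*)$, and therefore $\tilde y\to y$ and $\bar n\to n=n(t,z,\theta)$.

Divide Eq. (C3) by $\eta$ and solve it by its Neumann series, whose terms are dominated by $C\kappa^jn_*$. We find $E/\eta\to\delta N$, where

$$
(1-n\hat\Delta)\,\delta N(\theta)=\delta N_0(y,\theta)-n(\theta)\,(\hat\Delta\delta N_0)(y,\theta),\qquad y=y(t,z,\theta).
$$

This is the linearization of Eq. (C1) about the thermal solution.

Let $h^{\rm dr}=(1-\hat\Delta n)^{-1}h$. Let $I(y',\theta)$ be the oriented indicator of the interval from $0$ to $y(t,z,\theta)$. Integrating the last equation against $h^{\rm dr}$ gives, almost surely,

$$
Q_h(t,z)\to\int dy'\,d\theta\;\Xi\,\delta\rho,\qquad \Xi=(1-\hat\Delta n)\big(h^{\rm dr}I\big).\tag{D4}
$$

We have $|y(t,z,\theta)|\le C(1+|\theta|)$, and $n_*$ has Gaussian decay. Hence $\int n_*\Xi^2\,dy'\,d\theta<\infty$, so Eq. (D4) is a continuous linear functional for the norm (D1). The limit in Eq. (D4) is Gaussian for every $P$. By Parseval's identity, its covariance converges to Eq. (10) as $P\to\infty$. This proves Theorem 3. $\square$

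## Appendix E: Low-temperature limit

Fix $c$ and $\mu>0$. As $T\to0$, one has $T\varepsilon=e_0+O(T^2)$ uniformly on the real line [18]. Here $e_0$ is the ground-state dressed energy, with simple zeros at $\pm K_0$ and slope $e_0'(K_0)=\sqrt{\mathscr K}\,v_s$ [13]. Equations (2) and (3) then give $T\varepsilon'\to e_0'$ and $\varpi\to f_{K_0}$ locally uniformly.

From Eqs. (A6) and (B1),

$$
F_K\,w(K)=-n'(K)\,\varpi(K)+n\,SD-HD .
$$

The last two terms stay bounded near $K_0$, since $D>0$ and $\int_0^\infty D=\rho_{\rm p}(0)$ is bounded. The density of $x=e_0'(K_0)(K-K_0)/T$ therefore converges pointwise to Eq. (6). By Scheffé's lemma, it also converges in total variation.

For comparison, Ref. [7] uses the variances $\mathscr KT^2/(6v_s^2)$ for the density $\varrho$ and $\pi^2T^2/(6\mathscr Kv_s^2)$ for the boost. Since $d\varrho/dK=\mathscr K/\pi$, each contributes $\pi^2/6$ to the variance of a Fermi edge in the variable $x$. Their sum is the variance of Eq. (6).

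Lastly, consider the phase of a uniform gas at rest, at $t=0$. To first order in $\eta$, Eq. (D2) gives the cell-averaged boost

$$
\eta\int dK\,w\,\xi=\eta\int d\theta\,h_\phi\,\delta\rho .
$$

Here $h_\phi$ is odd and polynomially bounded, with $h_\phi=\frac12(1-H^{\mathsf T})F^{-1}$ for $\theta>0$ and $F^{-1}$ the function $K\mapsto1/F_K$. By Eq. (10), the phase variance per unit microscopic length is $\int\rho_{\rm p}(1-n)(h_\phi^{\rm dr})^2\,d\theta$.

At $T=0$, Eqs. (A2) and (A4) give

$$
h_\phi^{\rm dr}(K_0)=[(1+V^{\mathsf T})h_\phi](K_0)=\frac1{2F_{K_0}}.
$$

As $T\to0$, the factor $n(1-n)$ concentrates at $\pm K_0$, with weight $T/e_0'(K_0)$ at each edge. The variance per unit length is therefore asymptotic to

$$
\frac{T}{2F_{K_0}\,e_0'(K_0)}=\frac{\pi T}{\mathscr Kv_s},
$$

which is the Luttinger-liquid result.
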